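\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sAlg}{\mathrm{s}\mathscr{A}\mathrm{lg}^{\mathrm{bi}}_k}
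\newcommand{\Bdl}{\mathscr{B}\mathrm{dl}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fn}{\mathfrak{n}}

\title{Maximal bicategories of algebra bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kristel, Ludewig and Waldorf showed that bimodule bundles over a smooth manifold need not have a relative tensor product, and that they do have one if the bimodules are implementing. We determine how much of this hypothesis is needed. A bimodule can be composed in bundles with every other one if and only if it is right implementing, and this one-sided condition is preserved by composition. The resulting bicategory of super algebra bundles is maximal, and it is the largest one that has products. Without products there is a continuum of maximal ones. We also construct a maximal symmetric monoidal bicategory that contains all super algebra bundles as well as non-invertible bimodule bundles; its 1-morphisms are described by Hochschild cohomology in degrees zero and one. Finally, we show that unrestricted composition of bimodule bundles produces every finitely presented bimodule.
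\end{abstract}

\tableofcontents

\section{Introduction}

Finite-dimensional algebras over $k=\R$ or $\mathbb{C}$ are the objects of a symmetric monoidal bicategory, in which a 1-morphism $B\to A$ is an $A$-$B$-bimodule and composition is the relative tensor product. This bicategory is a standard model for 2-vector spaces. One would like a version of it over a smooth manifold, made of algebra bundles and locally trivial bimodule bundles. Kristel, Ludewig and Waldorf \cite{KLW} discovered that composition is an obstacle. Two bimodule bundles may both be trivial, but with respect to different trivializations of the algebra bundle between them. Their fibrewise tensor product is then a family $M_{\psi(x)}\otimes_B N$, twisted by automorphisms $\psi(x)$ of $B$, and even its dimension can jump.

Their remedy is a condition on the fibres. An $A$-$B$-bimodule $M$ is \emph{right implementing} if every automorphism of $B$ near the identity extends to an automorphism of the triple $(A,M,B)$. It is \emph{left implementing} if the same holds for $A$, and \emph{implementing} if both hold. They show that a one-sided condition on one factor suffices to form a single tensor product \cite[Prop.~4.2.3]{KLW}. Their main theorem \cite[Thm.~4.2.6]{KLW} says that implementing bimodule bundles are closed under composition, and so form a bicategory. That bicategory is not monoidal. To obtain a monoidal one they discard either the non-invertible bimodules or the non-semisimple algebras.

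The theory of 2-vector bundles in \cite{KLW2} is built on this theorem and inherits these restrictions. Tensor products over bundles of simple algebras appear earlier in \cite{BW}. The recent papers \cite{Huan,Aretz} work with invertible bimodules or with Clifford algebras, for which the problem does not arise. We know of no later improvement of the theorem. The introduction of \cite{KLW} suggests that none is possible: that only the implementing bimodules admit a bundle version, and that no monoidal bicategory of algebra bundles exists. We show that both expectations fail, and we find the actual limits.

Our main result, Theorem~\ref{th:main}, is that a bimodule $M$ is right implementing if and only if bundles with fibre $M$ can be tensored with all bimodule bundles, and that right implementing bimodule bundles are closed under composition. Hence the sub-bicategory $\sR$ of right implementing bimodules admits a bundle version, and it is strictly larger than the one in \cite{KLW}. It is optimal in the following sense.
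\begin{enumerate}[(1)]
\item No sub-bicategory that properly contains $\sR$ admits a bundle version (Theorem~\ref{th:largest}(a)).
\item A sub-bicategory that has products admits a bundle version if and only if it is contained in $\sR$ (Theorem~\ref{th:largest}(b)).
\end{enumerate}
One might hope that $\sR$ and its mirror image $\sL$ are the only maximal solutions. This is false: there are at least $2^{\aleph_0}$ maximal ones, each containing all implementing bimodules (Theorem~\ref{th:continuum}). So the assumption on products in (2) cannot be dropped.

For monoidal structures we call $M$ \emph{completely right implementing} if its exterior product with every algebra is right implementing. This turns out to be a finite linear condition: every central element and every derivation of $B$ must be matched by one of $A$ (Proposition~\ref{prop:complete}). These bimodules form a sub-bicategory $\sR^{\otimes}$, about which we prove the following.
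\begin{enumerate}[(a)]
\item Its bundle version is symmetric monoidal. It contains all algebra bundles, all invertible bimodule bundles, and many non-invertible ones (Theorem~\ref{th:monoidal}).
\item Among the monoidal sub-bicategories that admit a bundle version and contain all algebras and the diagonal $k\to k\times k$, it is the largest (Corollary~\ref{co:largestmonoidal}). Without the diagonal there is a trichotomy (Theorem~\ref{th:trichotomy}).
\end{enumerate}
We show that the third case of the trichotomy occurs, but we do not classify it. Nor do we list all the maximal sub-bicategories without products.

Finally, one may ask what happens if no condition is imposed on the fibres. One then has to admit all bimodules that are finitely presented over the ring of smooth functions, because each of them is the composite of just two bimodule bundles (Theorem~\ref{th:fp}).

Two of our tools come from representation theory. The test bimodule that proves necessity in the main theorem adapts Brenner's encoding of linear operators by five subspaces \cite{Brenner}. The comparison of the Hochschild cohomologies of two algebras through a triangular matrix algebra goes back to Happel \cite{Happel}; see also \cite{MP,Keller}. As in \cite{KLW} we work with super algebras. The ungraded case is addressed at the end of Section~\ref{sec:monoidal}.

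Section~\ref{sec:algebra} contains the algebra: it introduces $\sR$ and $\sR^{\otimes}$. In Section~\ref{sec:tensor} we pass to bundles and prove the main theorem. Section~\ref{sec:maximal} treats maximality, monoidal structures, and finitely presented bimodules.

\section{The bicategory of right implementing bimodules}
\label{sec:algebra}

In this section we describe the implementing conditions in terms of derivations. We then compute how they behave under composition, products and exterior tensor products.

\subsection{Algebras, bimodules, and derivations}

Super algebras are unital and associative, and bimodules are $\Z_2$-graded. Both are finite-dimensional over $k$, except in Section~\ref{sec:fp}. Homomorphisms, automorphisms and intertwiners are even, and a subscript $0$ on a super vector space denotes its even part. We write $\sAlg$ for the bicategory of super algebras, bimodules and intertwiners. The exterior tensor product of bimodules, with the Koszul signs, is $M\boxtimes M'$. In particular, $M\boxtimes D$ is the exterior product with the identity bimodule of a super algebra $D$. For an $A$-$B$-bimodule $M$ and $\psi\in\Aut(B)$, the bimodule $M_\psi$ is $M$ with $b$ acting as $\psi(b)$.

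An \emph{isomorphism of triples} $(A,M,B)\to(A',M',B')$ consists of super algebra isomorphisms $\alpha,\beta$ and an even linear isomorphism $u$ with $u(amb)=\alpha(a)u(m)\beta(b)$. If one exists, we say that $M$ and $M'$ have the same \emph{type}. The automorphisms of $(A,M,B)$ form a Lie group $I(M)$, with projections $p_\ell$ to $\Aut(A)$ and $p_r$ to $\Aut(B)$.

Let $Z(A)$ be the super centre and $\Der(A)$ the space of super derivations of $A$. Both are super vector spaces. The kernel and cokernel of $\ad:A\to\Der(A)$ are the Hochschild cohomologies $\HH^0(A)=Z(A)$ and $\HH^1(A)$. The Lie algebra of $\Aut(A)$ is $\Der(A)_0$. That of $I(M)$ consists of the triples $(\xi,v,\eta)\in\Der(A)_0\times\End(M)_0\times\Der(B)_0$ with
\begin{equation}
\label{eq:leibniz}
v(amb)=\xi(a)\,m\,b+a\,v(m)\,b+a\,m\,\eta(b).
\end{equation}
The pairs $(\xi,\eta)$ that occur in such triples form a Lie algebra $\fh(M)$. We denote its two projections by
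\[
\fl(M)\subseteq\Der(A)_0\quad\text{and}\quad\fr(M)\subseteq\Der(B)_0 .
\]

\begin{definition}[Sub-bicategory]
By a \emph{sub-bicategory} $\sS\subseteq\sAlg$ we mean a class of super algebras and a class of bimodules between them, with all intertwiners as 2-morphisms. We require that it contains the identity bimodules of its objects, and is closed under relative tensor products and under isomorphisms of triples. It is \emph{monoidal} if it contains $k$ and is closed under $\otimes$ and $\boxtimes$.
\end{definition}

Passing to opposite algebras reverses composition and exchanges left and right. We refer to the result as the \emph{mirror image} of a definition or statement.

\subsection{Right implementing bimodules}

\begin{definition}[Implementing, {\cite[\S 3.1]{KLW}}]
An $A$-$B$-bimodule $M$ is \emph{right implementing} if $p_r:I(M)\to\Aut(B)$ is open, or equivalently if $\fr(M)=\Der(B)_0$. It is \emph{left implementing} if $\fl(M)=\Der(A)_0$, and \emph{implementing} if both hold.
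\end{definition}

\begin{remark}
\label{re:basic}
We will use three basic facts.
\begin{enumerate}[(1)]
\item For $y\in B_0$, the map $v(m)=-my$ shows that $(0,\ad y)\in\fh(M)$. Hence $M$ is right implementing whenever $\HH^1(B)_0=0$.
\item By \eqref{eq:leibniz}, every element of $\fr(M)$ preserves the annihilator of $M$ in $B$.
\item Invertible bimodules are implementing \cite[\S 3.1]{KLW}.
\end{enumerate}
\end{remark}

\begin{example}
\label{ex:Q}
For $n\geq2$ let $B_n=k\oplus k^n$ be the purely even algebra in which $k^n$ is an ideal of square zero. Then $\Der(B_n)=\mathfrak{gl}_n(k)$. Fix a hyperplane $H\subset k^n$ and put $Q_n=B_n/H$. We write $Q_n^r$ for $Q_n$ as a $k$-$B_n$-bimodule, and $Q_n^\ell$ for $Q_n$ as a $B_n$-$k$-bimodule. A derivation that preserves $H$ descends to $Q_n$. Together with Remark~\ref{re:basic}(2) this shows that $\fr(Q^r_n)=\fl(Q_n^\ell)$ is the stabilizer of $H$. So $Q_n^\ell$ is right implementing but not implementing.
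\end{example}

In \cite[\S 3.2]{KLW}, the composite of two right implementing bimodules is shown to be right implementing under the further assumption that the second is also left implementing. That assumption is not needed.

\begin{lemma}
\label{lem:composition}
Let $M$ be an $A$-$B$-bimodule and $N$ a $B$-$C$-bimodule. If $(\xi,\eta)\in\fh(M)$ and $(\eta,\zeta)\in\fh(N)$, then $(\xi,\zeta)\in\fh(M\otimes_BN)$. In particular, if $M$ and $N$ are right implementing, then so is $M\otimes_BN$.
\end{lemma}

\begin{proof}
Let $(\xi,v,\eta)$ and $(\eta,v',\zeta)$ satisfy \eqref{eq:leibniz}. The map $v\otimes1+1\otimes v'$ sends $mb\otimes n-m\otimes bn$ to
\[
\bigl(v(m)b\otimes n-v(m)\otimes bn\bigr)+\bigl(m\eta(b)\otimes n-m\otimes\eta(b)n\bigr)+\bigl(mb\otimes v'(n)-m\otimes bv'(n)\bigr).
\]
So it descends to $M\otimes_BN$, where it satisfies \eqref{eq:leibniz} with $\xi$ and $\zeta$. For the last claim, start with $\zeta$, choose $\eta$, and then choose $\xi$.
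\end{proof}

Thus all super algebras and the right implementing bimodules form a sub-bicategory $\sR$. Its mirror image is $\sL$, and the bicategory considered in \cite{KLW} is $\sR\cap\sL$.

Given $A_i$-$B$-bimodules $M_i$ for $i=1,2$, let $\langle M_1,M_2\rangle$ be $M_1\oplus M_2$, regarded as an $(A_1\times A_2)$-$B$-bimodule. Every $(A_1\times A_2)$-$B$-bimodule is of this form, so $A_1\times A_2$ is a product in $\sAlg$. The \emph{diagonal} $B\to B\times B$ is $\Delta_B=\langle B,B\rangle$.

\begin{definition}[Products]
A sub-bicategory $\sS$ \emph{has products} if $A_1\times A_2$ is an object of $\sS$ whenever $A_1$ and $A_2$ are, and $\langle M_1,M_2\rangle$ lies in $\sS$ exactly when $M_1$ and $M_2$ do. The mirror image of this property is to \emph{have coproducts}.
\end{definition}

Even derivations kill central idempotents. Hence a triple \eqref{eq:leibniz} for $\langle M_1,M_2\rangle$ is the same as two triples $(\xi_1,v_1,\eta)$ and $(\xi_2,v_2,\eta)$ for $M_1$ and $M_2$, with the same $\eta$. It follows that $\fr(\langle M_1,M_2\rangle)=\fr(M_1)\cap\fr(M_2)$, so $\sR$ has products.

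\subsection{Completely right implementing bimodules}

Let $\sS$ be a sub-bicategory that contains all super algebras. We write $\sS^{\otimes}$ for the class of bimodules $M$ such that $M\boxtimes D$ lies in $\sS$ for every super algebra $D$.

\begin{lemma}
\label{lem:core}
The class $\sS^\otimes$ is a monoidal sub-bicategory that is contained in $\sS$ and contains all super algebras. If $\sS$ contains all invertible bimodules, or has products, then the same is true of $\sS^\otimes$.
\end{lemma}

\begin{proof}
The operation $-\boxtimes D$ preserves identities, composition, invertibility and $\langle-,-\rangle$, and $D=k$ gives $\sS^\otimes\subseteq\sS$. It remains to treat exterior products. Let $M$ be an $A$-$B$-bimodule and $M'$ an $A'$-$B'$-bimodule, both in $\sS^\otimes$. Then $M\boxtimes M'\boxtimes D$ is the composite of $M\boxtimes(A'\otimes D)$ and $B\boxtimes M'\boxtimes D$. The first factor lies in $\sS$. So does the second, since it has the type of $M'\boxtimes(B\otimes D)$.
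\end{proof}

\begin{definition}[Completely implementing]
A bimodule is \emph{completely right implementing} if it lies in $\sR^\otimes$, and \emph{completely left implementing} if it lies in $\sL^\otimes$.
\end{definition}

To make this explicit we need the K\"unneth formula in low degrees. It is well known; we include the argument because we need the precise form of the isomorphism.

\begin{lemma}
\label{lem:kunneth}
For super algebras $B$ and $D$ we have $Z(B\otimes D)=Z(B)\otimes Z(D)$ and
\[
\HH^1(B\otimes D)\cong\bigl(\HH^1(B)\otimes Z(D)\bigr)\oplus\bigl(Z(B)\otimes\HH^1(D)\bigr).
\]
Here $\eta\otimes z$ and $z\otimes\zeta$ correspond to the derivations that send $b\otimes d$ to $(-1)^{|z||b|}\eta(b)\otimes zd$ and to $(-1)^{|\zeta||b|}zb\otimes\zeta(d)$, respectively.
\end{lemma}

\begin{proof}
Let $C(B)$ be the complex $\ad:B\to\Der(B)$ in degrees $0$ and $1$. A homogeneous derivation $\delta$ of $B\otimes D$ restricts on $B$ to an element $p\in\Der(B)\otimes D$ and on $D$ to an element $q\in B\otimes\Der(D)$, where tensors are evaluated with the Koszul sign. The algebra $B\otimes D$ is generated by $B$ and $D$, subject only to their supercommuting. So a pair $(p,q)$ comes from a unique derivation if and only if
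\[
[p(b),d]+(-1)^{|\delta||b|}[b,q(d)]=0\qquad\text{for all }b\in B,\ d\in D,
\]
that is, if and only if $(1\otimes\ad)p=(\ad\otimes1)q$. The inner derivation $\ad x$ corresponds to the pair $((\ad\otimes1)x,(1\otimes\ad)x)$. Hence $\HH^i(B\otimes D)$ is the $i$-th cohomology of $C(B)\otimes C(D)$ for $i=0,1$. Now apply the K\"unneth formula for complexes of vector spaces.
\end{proof}

For an $A$-$B$-bimodule $M$ consider the triangular super algebra
\[
T(M)=\begin{pmatrix}A&M\\0&B\end{pmatrix},
\]
and let $e$ be the unit of the corner $A$. The kernel of the projection $T(M)\to B$ is generated by the idempotent $e$, so every derivation preserves it. We obtain a chain map $C(T(M))\to C(B)$, and define super vector spaces
\[
O^i(M)=\operatorname{coker}\bigl(\HH^i(T(M))\to\HH^i(B)\bigr),\qquad i=0,1.
\]

The centre of $T(M)$ is block diagonal. Hence $O^0(M)=0$ means that for every homogeneous $w\in Z(B)$ there is a $z\in Z(A)$ of the same degree with
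\begin{equation}
\label{eq:centre}
zm=(-1)^{|w||m|}mw\qquad\text{for all }m\in M.
\end{equation}
If $\delta$ is an even derivation of $T(M)$, then $\delta(e)\in M$. The derivation $\delta+\ad\delta(e)$ kills $e$ and induces the same derivation of $B$. The even derivations that kill $e$ are exactly the triples \eqref{eq:leibniz}. Since $\fr(M)$ contains the even inner derivations, we get
\begin{equation}
\label{eq:O1}
O^1(M)_0=\Der(B)_0/\fr(M).
\end{equation}

Let $\Lambda=k[\theta]$ be the exterior algebra on one odd generator.

\begin{proposition}
\label{prop:complete}
For every bimodule $M$ and every super algebra $D$ we have
\begin{align*}
O^0(M\boxtimes D)&\cong O^0(M)\otimes Z(D),\\
O^1(M\boxtimes D)&\cong\bigl(O^1(M)\otimes Z(D)\bigr)\oplus\bigl(O^0(M)\otimes\HH^1(D)\bigr).
\end{align*}
Consequently, the following are equivalent.
\begin{enumerate}[(a)]
\item $M$ is completely right implementing.
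\item $M\boxtimes\Lambda$ is right implementing.
\item $O^0(M)=0$ and $O^1(M)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $T(M\boxtimes D)=T(M)\otimes D$. The isomorphisms of Lemma~\ref{lem:kunneth} for $T(M)\otimes D$ and $B\otimes D$ are compatible with the projection. Taking cokernels gives the two formulas. By \eqref{eq:O1}, (c) implies (a), and (a) clearly implies (b). Both $Z(\Lambda)=\Lambda$ and $\HH^1(\Lambda)=k\,\theta\partial_\theta\oplus k\,\partial_\theta$ have non-zero even and odd parts. So the even part of $O^1(M\boxtimes\Lambda)$ vanishes only if (c) holds.
\end{proof}

\begin{example}
\label{ex:complete}
Invertible bimodules are completely right implementing by Lemma~\ref{lem:core}. So is every $A$-$B$-bimodule with $Z(B)=k$ and $\HH^1(B)=0$, for arbitrary $A$. This includes all $A$-$k$-bimodules, and in particular the diagonal $\Delta_k$. The mirror image $\nabla_k$ of $\Delta_k$, which is $k^2$ as a $k$-$(k\times k)$-bimodule, is implementing. It is not completely right implementing, since it violates \eqref{eq:centre}.
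\end{example}

\section{The relative tensor product of bimodule bundles}
\label{sec:tensor}

In this section we give a necessary and sufficient condition for two bimodule bundles to have a relative tensor product. We then determine the bimodules for which it always holds.

\subsection{Bimodule bundles and local triviality}

Let $X$ be a smooth manifold. We use the definitions of \cite[\S 4.1]{KLW}. A \emph{super algebra bundle} over $X$ is a smooth vector bundle whose fibres are super algebras, and which is locally isomorphic to $U\times A$ by fibrewise super algebra isomorphisms. An \emph{$\cA$-$\cB$-bimodule bundle} is a super vector bundle $\cM$ whose fibres are $\cA_x$-$\cB_x$-bimodules, subject to the following condition. Near every point there are smooth trivializations of $\cA$, $\cM$ and $\cB$ that together form, at each $x$, an isomorphism from $(\cA_x,\cM_x,\cB_x)$ to a fixed triple $(A,M,B)$. We attribute a property of bimodules to a bundle if all its fibres have it.

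\begin{example}
We write $\underline N$ for the constant bundle with fibre $N$. For an $A$-$B$-bimodule $M$ and $\eta\in\Der(B)_0$, the bimodules $M_{\exp(t\eta)}$ form an $\underline A$-$\underline B$-bimodule bundle $M^\eta$ over $\R$. It is trivialized by $(\id,\id,\exp(t\eta))$.
\end{example}

Let $\cM$ be an $\cA$-$\cB$-bimodule bundle and $\cN$ a $\cB$-$\cC$-bimodule bundle. We say that $\cM\otimes_\cB\cN$ \emph{exists} if the bimodules $\cM_x\otimes_{\cB_x}\cN_x$ form an $\cA$-$\cC$-bimodule bundle for which the projection from $\cM\otimes\cN$ is a smooth morphism of vector bundles. Such a structure is unique.

\begin{lemma}
\label{lem:orbit}
Let $(P_x)_{x\in X}$ be a smooth family of $A$-$C$-bimodule structures on a fixed super vector space $P$, all of the same type. Near any $x_0\in X$ there are isomorphisms of triples $(A,P_{x_0},C)\to(A,P_x,C)$ that depend smoothly on $x$ and equal the identity at $x_0$.
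\end{lemma}

\begin{proof}
The Lie group $G=\Aut(A)\times\GL(P)\times\Aut(C)$, where $\GL(P)$ consists of the even automorphisms, acts on the space of linear maps $A\otimes P\otimes C\to P$. The family is a smooth map into this space whose image lies in one orbit. Orbits of a smooth action of a second countable Lie group are initial submanifolds \cite[\S 5]{KMS}. This means that a smooth map with image in an orbit is smooth as a map to $G/G_0$, where $G_0$ is the stabilizer. Now compose with a local section of $G\to G/G_0$.
\end{proof}

\begin{proposition}
\label{prop:criterion}
The tensor product $\cM\otimes_\cB\cN$ exists if and only if the type of $\cM_x\otimes_{\cB_x}\cN_x$ is locally constant in $x$.
\end{proposition}

\begin{proof}
The condition is clearly necessary. Conversely, the fibrewise tensor product is the cokernel of the smooth even bundle morphism
\[
\cM\otimes\cB\otimes\cN\to\cM\otimes\cN,\qquad m\otimes b\otimes n\mapsto mb\otimes n-m\otimes bn .
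\]
If the type is locally constant, this morphism has locally constant rank. The cokernel is then a super vector bundle with smooth actions of $\cA$ and $\cC$. It is locally trivial as a bimodule bundle by Lemma~\ref{lem:orbit}.
\end{proof}

Our necessity proofs use the following infinitesimal consequence.

\begin{lemma}
\label{lem:derivative}
Let $(P_t)_{t\in\R}$ be a smooth family of $A$-$C$-bimodule structures on $P$, all of the same type and with the same left action. Write $pc$ for the right action at $t=0$ and $p\bullet c$ for its derivative at $t=0$. Then there are $\xi\in\Der(A)_0$, $\zeta\in\Der(C)_0$ and $w\in\End(P)_0$ with
\begin{equation}
\label{eq:derivative}
w(ap)=\xi(a)p+a\,w(p),\qquad w(pc)=w(p)c+p\,\zeta(c)+p\bullet c .
\end{equation}
Moreover, $\xi$ and $\zeta$ can be changed by arbitrary even inner derivations.
\end{lemma}

\begin{proof}
Differentiate the isomorphisms of Lemma~\ref{lem:orbit} at $t=0$. Adding to $w$ the left multiplication by $y\in A_0$ changes $\xi$ by $\ad y$. Adding the right multiplication by $y\in C_0$ changes $\zeta$ by $-\ad y$.
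\end{proof}

\subsection{A transversality condition}

The next result contains the existence statement of \cite[Prop.~4.2.3]{KLW}, which is the case where one of the two summands is already all of $\Der(\cB_x)_0$.

\begin{proposition}
\label{prop:transversal}
If $\fr(\cM_x)+\fl(\cN_x)=\Der(\cB_x)_0$ for all $x\in X$, then $\cM\otimes_\cB\cN$ exists.
\end{proposition}

\begin{proof}
Let $M$, $B$ and $N$ be the fibres at a point $x_0$. Choose local trivializations of the bimodule bundles $\cM$ and $\cN$ that are the identity at $x_0$. The two trivializations of $\cB$ involved differ by a smooth map $x\mapsto\psi_x\in\Aut(B)$ with $\psi_{x_0}=\id$. The bimodule $\cM_x\otimes_{\cB_x}\cN_x$ then has the type of $M_{\psi_x}\otimes_BN$.

By assumption, the map
\[
I(M)\times I(N)\to\Aut(B),\qquad(g,h)\mapsto p_r(g)^{-1}p_\ell(h)
\]
is a submersion at the identity. For $x$ near $x_0$ we can therefore find $(\alpha,u,\beta)\in I(M)$ and $(\beta',u',\gamma)\in I(N)$ with $\beta\psi_x=\beta'$. Then $u\otimes u'$ descends to a map $M_{\psi_x}\otimes_BN\to M\otimes_BN$, which forms an isomorphism of triples with $\alpha$ and $\gamma$. Now apply Proposition~\ref{prop:criterion}.
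\end{proof}

\subsection{The test bimodule}

Let $C_5$ be the path algebra of the five-subspace quiver. It is purely even and $11$-dimensional. A basis consists of orthogonal idempotents $e_0,\dots,e_5$ with sum $1$, and of elements $c_i=e_ic_ie_0$ for $1\leq i\leq5$. An $A$-$C_5$-bimodule is the same as a collection of left $A$-modules $V_0,\dots,V_5$ with even $A$-linear maps $c_i:V_i\to V_0$.

Every derivation $\zeta$ of $C_5$ is inner. Indeed, after subtracting $\ad\sum_i\zeta(e_i)e_i$ it kills all $e_i$. Then $\zeta(c_i)=\lambda_ic_i$ with $\lambda_i\in k$, and $\zeta=\ad\sum_{i\geq1}\lambda_ie_i$.

Fix a super algebra $B$ with a homogeneous basis $b_1,\dots,b_n$. For an $A$-$B$-bimodule $M$ put
\[
U=\bigoplus_{0\leq j\leq n,\ p\in\Z_2}M^{j,p},
\]
where $M^{j,p}$ is a copy of the left $A$-module $M$ with the grading shifted by $p$. We define two even $A$-linear endomorphisms $J$ and $Y$ of $U$. The map $J$ acts on the summands by fixed, pairwise distinct scalars. The components of $Y$ are, for $j\geq1$,
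\[
M^{0,p}\to M^{j,p},\quad m\mapsto m,\qquad\text{and}\qquad M^{j,p}\to M^{0,p+|b_j|},\quad m\mapsto mb_j,
\]
and all its other components vanish. Let $F(M)$ be the $A$-$C_5$-bimodule with $V_0=U\oplus U$ and $V_1=\dots=V_5=U$, where $c_1,\dots,c_5$ send $u\in U$ to
\[
(u,0),\qquad(0,u),\qquad(u,u),\qquad(u,Ju),\qquad(u,Yu).
\]

\begin{definition}[Test bimodule]
The \emph{test bimodule} of $B$ is the $B$-$C_5$-bimodule $N_B=F(B)$.
\end{definition}

The test bimodule is right implementing by Remark~\ref{re:basic}(1). The map $m\otimes b\mapsto mb$, applied in each summand, is an isomorphism $M\otimes_BN_B\cong F(M)$. We can now prove the main theorem.

\begin{theorem}
\label{th:main}
For an $A$-$B$-bimodule $M$ the following are equivalent.
\begin{enumerate}[(a)]
\item $M$ is right implementing.
\item For every manifold $X$, every $\cA$-$\cB$-bimodule bundle $\cM$ over $X$ with fibres of the type of $M$, and every $\cB$-$\cC$-bimodule bundle $\cN$, the tensor product $\cM\otimes_\cB\cN$ exists.
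\item The tensor product $M^\eta\otimes_{\underline B}\underline{N_B}$ over $\R$ exists for every $\eta\in\Der(B)_0$.
\end{enumerate}
Moreover, the relative tensor product of two right implementing bimodule bundles exists and is right implementing.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:transversal}, (a) implies (b). With Lemma~\ref{lem:composition} this also gives the last statement. Clearly (b) implies (c).

Assume (c) and let $\eta\in\Der(B)_0$. The bimodules $F(M_{\exp(t\eta)})$ all have the same type. They have the same underlying left $A$-module, and only $Y$ depends on $t$. Its derivative $Y'$ at $t=0$ has the components $M^{j,p}\to M^{0,p+|b_j|}$, $m\mapsto m\,\eta(b_j)$. We apply Lemma~\ref{lem:derivative}. As all derivations of $C_5$ are inner, we may take $\zeta=0$.

By \eqref{eq:derivative}, $w$ commutes with $e_0,\dots,e_5$ and $c_1,\dots,c_4$. So it consists of maps $w_i$ on the $V_i$. The relations for $c_1$ and $c_2$ give $w_0=w_1\oplus w_2$. The relation for $c_3$ gives $w_1=w_2=w_3$; call this map $s$. The relation for $c_4$ gives $w_4=s$ and $sJ=Js$. Finally, the relation for $c_5$ reads
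\[
(su,sYu)=(w_5u,Yw_5u)+(0,Y'u),
\]
so that $w_5=s$ and $sY=Ys+Y'$.

Since $s$ commutes with $J$, it is a direct sum of even endomorphisms $s_{j,p}$ of $M$. The component $M^{0,p}\to M^{j,p}$ of the equation $sY=Ys+Y'$ shows that $s_{j,p}=s_{0,p}$; call this map $v_p$. The component $M^{j,p}\to M^{0,p+|b_j|}$ and the first equation in \eqref{eq:derivative} then give
\[
v_{p+|b_j|}(mb_j)=v_p(m)\,b_j+m\,\eta(b_j),\qquad v_p(am)=\xi(a)m+a\,v_p(m).
\]
Averaging over $p$, we see that $(\xi,\frac12(v_0+v_1),\eta)$ satisfies \eqref{eq:leibniz}. Hence $\eta\in\fr(M)$, which proves (a).
\end{proof}

\section{Maximal bicategories of algebra bundles}
\label{sec:maximal}

In this section we ask which sub-bicategories of $\sAlg$ can be turned into bicategories of bundles, first without and then with a monoidal structure.

\subsection{Bundle versions and products}

\begin{definition}[Bundle version]
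A sub-bicategory $\sS$ \emph{admits a bundle version} if $\cM\otimes_\cB\cN$ exists for every manifold $X$ and all composable bimodule bundles $\cM$ and $\cN$ over $X$ with fibres in $\sS$.
\end{definition}

In that case the super algebra bundles and bimodule bundles with fibres in $\sS$ form a bicategory $\sS\Bdl(X)$, with smooth intertwiners as 2-morphisms. The associators and unitors are the fibrewise ones. They are smooth because they are induced on quotient bundles by smooth maps.

\begin{theorem}
\label{th:largest}
\leavevmode
\begin{enumerate}[(a)]
\item The sub-bicategory $\sR$ admits a bundle version, and no sub-bicategory that properly contains it does.
\item A sub-bicategory that has products admits a bundle version if and only if it is contained in $\sR$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{th:main}, $\sR$ and its sub-bicategories admit a bundle version. Suppose that $\sS\supseteq\sR$ admits one. Then $\sS$ contains all test bimodules. So every $M$ in $\sS$ satisfies condition (c) of Theorem~\ref{th:main} and lies in $\sR$. This proves (a).

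Now let $\sS$ have products and admit a bundle version. Let $M$ be an $A$-$B$-bimodule in $\sS$, and let $\eta\in\Der(B)_0$. The identity bimodule of $B\times B$ has the form $\langle\pr_1,\pr_2\rangle$, so $\pr_1$ and $\pr_2$ lie in $\sS$. Hence $\sS$ contains the $(A\times A)$-$(B\times B)$-bimodule
\[
M\times M=\langle M\otimes_B\pr_1,M\otimes_B\pr_2\rangle .
\]
It also contains $\Delta_B$. So the tensor product of $(M\times M)^{(\eta,0)}$ and $\underline{\Delta_B}$ exists. Its fibres are $\langle M_{\exp(t\eta)},M\rangle$.

Apply Lemma~\ref{lem:derivative} to this family. The derivation $\xi$ of $A\times A$ kills the two central idempotents, so $\xi=(\xi_1,\xi_2)$ and $w=v_1\oplus v_2$. Then \eqref{eq:derivative} says that $(\xi_1,v_1,\zeta+\eta)$ and $(\xi_2,v_2,\zeta)$ both satisfy \eqref{eq:leibniz} for $M$. Their difference shows that $\eta\in\fr(M)$.
\end{proof}

In $\sAlg$ the algebra $A_1\times A_2$ is both a product and a coproduct. A bundle version can keep both properties only on a small class of algebras.

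\begin{corollary}
A sub-bicategory that has products and coproducts admits a bundle version if and only if all its objects $B$ satisfy $\HH^1(B)_0=0$.
\end{corollary}

\begin{proof}
The condition is sufficient by Remark~\ref{re:basic}(1). Conversely, the mirror image of Theorem~\ref{th:largest}(b) shows that $\Delta_B$ is left implementing. For $\eta\in\Der(B)_0$ we thus have $(\eta,0)\in\fl(\Delta_B)$. This gives triples $(\eta,v_1,\zeta)$ and $(0,v_2,\zeta)$ for the identity bimodule $B$. Their difference $(\eta,v,0)$ satisfies $v(1)b=v(b)=\eta(b)+b\,v(1)$, so $\eta$ is inner.
\end{proof}

\begin{remark}
The proof in \cite[\S 4.5]{KLW} that algebra bundles form a pre-2-stack uses the implementing condition only through the fact that it is fibrewise. So it applies to $X\mapsto\sS\Bdl(X)$ for every $\sS$ that admits a bundle version. The plus construction \cite{NS} then produces a 2-stack, as in \cite{KLW2}.
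\end{remark}

\subsection{A continuum of maximal bicategories}

We now interpolate between $\sR$ and $\sL$. Suppose that a subspace $\fn(B)\subseteq\Der(B)_0$ is given for every super algebra $B$, compatibly with isomorphisms. Let $\sS_\fn$ be the class of $A$-$B$-bimodules $M$ with the following properties.
\begin{enumerate}[(i)]
\item For every $\xi\in\fn(A)$ there is an $\eta\in\fn(B)$ with $(\xi,\eta)\in\fh(M)$.
\item $\fr(M)+\fn(B)=\Der(B)_0$.
\end{enumerate}
The choice $\fn(B)=0$ gives $\sR$, and the choice $\fn(B)=\Der(B)_0$ gives $\sL$.

\begin{lemma}
\label{lem:mixed}
The class $\sS_\fn$ is a sub-bicategory on all super algebras, and it admits a bundle version.
\end{lemma}

\begin{proof}
Identity bimodules satisfy (i) and (ii). Let $M$ be an $A$-$B$-bimodule and $N$ a $B$-$C$-bimodule, both in $\sS_\fn$. Then $M\otimes_BN$ satisfies (i) by Lemma~\ref{lem:composition}.

For (ii), let $\zeta\in\Der(C)_0$. Write $\zeta=\zeta_1+\zeta_2$ with $\zeta_2\in\fn(C)$ and $(\eta,\zeta_1)\in\fh(N)$. Write $\eta=\eta_1+\eta_2$ with $\eta_1\in\fr(M)$ and $\eta_2\in\fn(B)$. By (i) there is a $\zeta_3\in\fn(C)$ with $(\eta_2,\zeta_3)\in\fh(N)$. Then $(\eta_1,\zeta_1-\zeta_3)\in\fh(N)$. Hence $\zeta_1-\zeta_3\in\fr(M\otimes_BN)$ by Lemma~\ref{lem:composition}, and it differs from $\zeta$ by an element of $\fn(C)$.

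Finally, $\fr(M)+\fl(N)\supseteq\fr(M)+\fn(B)=\Der(B)_0$, so Proposition~\ref{prop:transversal} applies.
\end{proof}

\begin{theorem}
\label{th:continuum}
Among the sub-bicategories that admit a bundle version, there are at least $2^{\aleph_0}$ maximal ones that contain all implementing bimodules.
\end{theorem}

\begin{proof}
Let $\Sigma\subseteq\{2,3,4,\dots\}$. For a finite-dimensional Lie algebra $\fg$ over $k$, let $\fg^\Sigma$ be the intersection of the kernels of all surjections $\fg\to\mathfrak{sl}_n(k)$ with $n\in\Sigma$. It is the smallest ideal whose quotient is a direct sum of copies of these simple Lie algebras.

A surjection $f:\fg\to\fg'$ maps $\fg^\Sigma$ onto $(\fg')^\Sigma$. Indeed, $f(\fg^\Sigma)\subseteq(\fg')^\Sigma$ by definition. The reverse inclusion holds because $\fg'/f(\fg^\Sigma)$ is a quotient of $\fg/\fg^\Sigma$, and hence is again such a direct sum.

Put $\fn(B)=(\Der(B)_0)^\Sigma$ and $\sS_\Sigma=\sS_\fn$. If $M$ is implementing, then both projections of $\fh(M)$ are surjective. So they map $\fh(M)^\Sigma$ onto $\fn(A)$ and $\fn(B)$, which gives (i). Condition (ii) is clear. Thus $\sS_\Sigma$ contains all implementing bimodules.

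Now consider Example~\ref{ex:Q}. If $n\in\Sigma$, then $\fn(B_n)$ consists of the scalar matrices. These preserve $H$, so $Q_n^\ell$ lies in $\sS_\Sigma$. If $n\notin\Sigma$, then $\fn(B_n)=\mathfrak{gl}_n(k)$, so $Q_n^r$ lies in $\sS_\Sigma$. But for $\psi\in\GL_n(k)$ the space
\[
(Q_n^r)_\psi\otimes_{B_n}Q_n^\ell\cong B_n/(\psi^{-1}(H)+H)
\]
has dimension $2$ if $\psi(H)=H$ and dimension $1$ otherwise. So a sub-bicategory that admits a bundle version cannot contain both $Q_n^r$ and $Q_n^\ell$. Consequently it cannot contain both $\sS_\Sigma$ and $\sS_{\Sigma'}$ for $\Sigma\neq\Sigma'$.

It remains to see that each $\sS_\Sigma$ lies in a maximal one. The types of bimodules form a set. The existence of a tensor product is a local question, and a bimodule bundle has locally only one type. So the property of admitting a bundle version passes to unions of chains, and Zorn's lemma applies.
\end{proof}

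\subsection{Symmetric monoidal structures}
\label{sec:monoidal}

\begin{theorem}
\label{th:monoidal}
For every manifold $X$, the super algebra bundles and the completely right implementing bimodule bundles form a symmetric monoidal bicategory $\sR^\otimes\Bdl(X)$. It contains all super algebra bundles and all invertible bimodule bundles.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:core}, $\sR^\otimes$ is monoidal, contains all super algebras and invertible bimodules, and lies in $\sR$. So it admits a bundle version. Tensor products of local trivializations show that $\cA\otimes\cA'$ is a super algebra bundle and $\cM\boxtimes\cM'$ a bimodule bundle.

We take the coherence data of $\sAlg$ in each fibre. Its 1-morphisms are induced by isomorphisms of super algebra bundles, so they are invertible bimodule bundles. Its 2-morphisms, such as the interchange of $\boxtimes$ with composition, are given by the usual formulas on elementary tensors. They are therefore smooth on the quotient bundles. The axioms are equations between intertwiners, and they hold because they hold in each fibre.
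\end{proof}

We say that an $A$-$B$-bimodule $M$ \emph{preserves centres} if $O^0(M)=0$ and the mirror image of this condition holds as well. In other words, $Z(A)$ and $Z(B)$ act on $M$ by the same operators, in the sense of \eqref{eq:centre}.

\begin{theorem}
\label{th:trichotomy}
Let $\sS$ be a monoidal sub-bicategory that has $\Lambda$ as an object and admits a bundle version. Then $\sS\subseteq\sR^\otimes$, or $\sS\subseteq\sL^\otimes$, or every bimodule in $\sS$ preserves centres.
\end{theorem}

\begin{proof}
Suppose that a $C$-$E$-bimodule $N$ in $\sS$ does not preserve centres. Up to mirror image, there is a homogeneous $z\in Z(C)$ that does not act on $N$ like an element of $Z(E)$. We will show that $\sS\subseteq\sR^\otimes$. If $z$ is odd, we replace $N$ by $N\boxtimes\Lambda$ and $z$ by $z\otimes\theta$. This is allowed by the mirror image of the formula for $O^0$ in Proposition~\ref{prop:complete}. So we may assume that $z$ is even.

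Choose a linear form $\lambda$ on $\End(N)_0$ that has the value $1$ on the left multiplication by $z$ and vanishes on all right multiplications by elements of $Z(E)_0$. We can write $\lambda(f)=\sum_s\varphi_s(f(n_s))$, where $n_s\in N$ and $\varphi_s\in N^*$ are homogeneous of the same degree.

Let $M$ be an $A$-$B$-bimodule in $\sS$ and let $\eta\in\Der(B)_0$. Then $\eta\otimes z$ is an even derivation of $B\otimes C$. Both $M\boxtimes C$ and $B\boxtimes N$ lie in $\sS$, so the tensor product of $(M\boxtimes C)^{\eta\otimes z}$ and $\underline{B\boxtimes N}$ exists. The automorphisms $\exp(t\,\eta\otimes z)$ fix $1\otimes C$. Hence $m\otimes n\mapsto(m\otimes1)\otimes(1\otimes n)$ identifies every fibre with $M\otimes N$. The left action of $A\otimes C$ and the right action of $E$ are then the usual ones, while $b\in B$ acts by
\[
m\otimes n\longmapsto(-1)^{|b||n|}\sum_{j\geq0}\frac{t^j}{j!}\,m\,\eta^j(b)\otimes z^jn .
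\]
In particular, $(m\otimes n)\bullet b=(-1)^{|b||n|}m\,\eta(b)\otimes zn$.

Lemma~\ref{lem:derivative} provides $w\in\End(M\otimes N)_0$ and even derivations $\xi$ of $A\otimes C$ and $\zeta$ of $B\otimes E$. By Lemma~\ref{lem:kunneth}, after a change by inner derivations we have
\[
\xi|_A=\sum_i\xi_i\otimes x_i\quad\text{and}\quad\zeta|_B=\sum_j\zeta_j\otimes y_j ,
\]
with homogeneous $\xi_i\in\Der(A)$, $x_i\in Z(C)$, $\zeta_j\in\Der(B)$ and $y_j\in Z(E)$. Define $v\in\End(M)_0$ by
\[
v(m)=\sum_s(\id\otimes\varphi_s)\,w(m\otimes n_s),\qquad\text{where }(\id\otimes\varphi)(m\otimes n)=\varphi(n)m .
\]

Evaluate the two equations \eqref{eq:derivative} at $p=m\otimes n_s$, for $a\in A$ and for $b\in B$. Multiply the second by $(-1)^{|b||n_s|}$, apply $\id\otimes\varphi_s$ to both, and sum over $s$. The terms with odd $x_i$ or odd $y_j$ vanish for reasons of parity. The terms with even $y_j$ vanish by the choice of $\lambda$. What remains is
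\[
v(am)=\xi'(a)m+a\,v(m),\qquad v(mb)=v(m)b+m\,\eta(b),
\]
where $\xi'=\sum_{|x_i|=0}\lambda(n\mapsto x_in)\,\xi_i$ is an even derivation of $A$. So $\eta\in\fr(M)$.

We have shown that every $M$ in $\sS$ is right implementing. The same then holds for $M\boxtimes\Lambda$, and Proposition~\ref{prop:complete} gives $\sS\subseteq\sR^\otimes$.
\end{proof}

\begin{corollary}
\label{co:largestmonoidal}
A monoidal sub-bicategory that contains $\Lambda$ and the diagonal $\Delta_k$ admits a bundle version if and only if it is contained in $\sR^\otimes$. In particular, $\sR^\otimes$ is maximal among all monoidal sub-bicategories that admit a bundle version.
\end{corollary}

\begin{proof}
The diagonal neither preserves centres nor lies in $\sL^\otimes$, so only the first case of Theorem~\ref{th:trichotomy} is possible. The second claim follows because $\sR^\otimes$ contains $\Lambda$ and $\Delta_k$.
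\end{proof}

\begin{remark}
Since $\nabla_k$ is not in $\sR^\otimes$, no monoidal sub-bicategory that admits a bundle version contains all of $\Lambda$, $\Delta_k$ and $\nabla_k$. In particular, none contains all implementing bimodules. In this form the negative expectation of \cite{KLW} is correct.
\end{remark}

For a purely even vector space $V$, regarded as a $k$-$k$-bimodule, let $K(V)=T(V)$ be the Kronecker algebra. We call its diagonal idempotents $e_0$ and $e_1$, so that $V=e_0K(V)e_1$. A non-zero vector $s\in V$ defines a right module $e_0K(V)/ks$.

\begin{example}
The third case of Theorem~\ref{th:trichotomy} cannot be omitted. Let $\fn(B)$ be the space of even derivations that vanish on $Z(B)$. By Lemmas~\ref{lem:mixed} and~\ref{lem:core}, $\sS_\fn^\otimes$ is monoidal, contains all super algebras, and admits a bundle version.

It also contains all invertible bimodules. By Lemma~\ref{lem:core} it suffices to check condition (i) for an invertible $A$-$B$-bimodule $M$. For $\xi\in\fn(A)$ choose a triple $(\xi,v,\eta)$. Given a homogeneous $w\in Z(B)$, choose $z$ as in \eqref{eq:centre} and apply $v$ to that equation. This gives $m\,\eta(w)=0$ for all $m$. As $B$ acts faithfully, $\eta\in\fn(B)$.

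Next let $K=K(k^2)$, and let $M=e_0K/ks$ as a $k$-$K$-bimodule. Its annihilator meets $k^2$ in the line $ks$, so $M$ is not right implementing. We claim that $M\boxtimes D$ lies in $\sS_\fn$ for every $D$. We have $Z(K\otimes D)=1\otimes Z(D)$, and $(\xi,1\otimes\xi)\in\fh(M\boxtimes D)$ for all $\xi\in\Der(D)_0$. This gives (i). By Lemma~\ref{lem:kunneth}, every even derivation of $K\otimes D$ is the sum of some $1\otimes\xi$, an inner derivation, and an element of $\Der(K)\otimes Z(D)$. The last two vanish on the centre, which gives (ii).

Finally, let $N$ be the algebra $Q_2=B_2/H$ as a $B_2$-$Q_2$-bimodule. Its annihilator in $B_2$ is $H$, so $N$ is not left implementing. All central elements and derivations of $Q_2$ lift to $B_2$. Hence $N$ is completely right implementing, and $N\boxtimes D$ satisfies (ii). A derivation $\xi\in\fn(B_2\otimes D)$ is $B_2$-linear. It therefore descends to some $\eta\in\fn(Q_2\otimes D)$, and the triple $(\xi,\eta,\eta)$ gives (i).

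So $\sS_\fn^\otimes$ contains both $M$ and $N$, and lies neither in $\sR$ nor in $\sL$.
\end{example}

All our results have ungraded counterparts with the same proofs. One uses only the summands with $p=0$ in the test bimodule, and $k[\epsilon]/(\epsilon^2)$ in place of $\Lambda$. In that setting we can give a complete answer for monoidal sub-bicategories with products, with no assumption on the objects.

\begin{corollary}
In the ungraded setting, a monoidal sub-bicategory that has products admits a bundle version if and only if it is contained in one of the following two:
\begin{enumerate}[(a)]
\item all algebras, with the completely right implementing bimodules;
\item the algebras with $\HH^1=0$, with all bimodules.
\end{enumerate}
Both are monoidal and have products, and neither contains the other.
\end{corollary}

\begin{proof}
Both lie in $\sR$. The first is monoidal and has products by Lemma~\ref{lem:core}. The second is monoidal by Lemma~\ref{lem:kunneth}, and has products because $\HH^1$ is additive. Only the first contains $k[\epsilon]/(\epsilon^2)$, and only the second contains $\nabla_k$.

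Let $\sS$ be monoidal, have products and admit a bundle version. By Theorem~\ref{th:largest}(b), $O^1(M)=0$ for every $M$ in $\sS$. If $\sS$ is not contained in (b), it has an object $D$ with $\HH^1(D)\neq0$. Then $O^1(M\boxtimes D)=0$ forces $O^0(M)=0$ by Proposition~\ref{prop:complete}.
\end{proof}

The two monoidal bicategories of \cite[\S 4.4]{KLW}, the invertible one and the semisimple one, are properly contained in (a) and (b), respectively.

\subsection{Finitely presented bimodules}
\label{sec:fp}

Suppose now that we want to compose all bimodule bundles. Let $X$ be connected, put $R=C^\infty(X,k)$, and write $\Gamma$ for smooth sections. By the Serre--Swan theorem, $\Gamma$ is a monoidal equivalence from vector bundles to finitely generated projective $R$-modules.

A \emph{finitely presented $\cA$-$\cC$-bimodule} is a graded $\Gamma(\cA)$-$\Gamma(\cC)$-bimodule on which the two actions of $R$ agree, and which is finitely presented over $R$. Finitely presented $R$-modules are closed under tensor products and cokernels. So these bimodules form a symmetric monoidal sub-bicategory of the usual bicategory of super algebras over $R$, and it contains all bimodule bundles. The fibre of $\Gamma(\cM)\otimes_{\Gamma(\cB)}\Gamma(\cN)$ at $x$ is $\cM_x\otimes_{\cB_x}\cN_x$. This enlargement is standard. The next result shows that no smaller sub-bicategory contains all bimodule bundles, or even those of both $\sL\Bdl(X)$ and $\sR\Bdl(X)$.

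\begin{theorem}
\label{th:fp}
Let $\cA$ and $\cC$ be super algebra bundles over $X$, and let $P$ be a finitely presented $\cA$-$\cC$-bimodule. Then there are a super algebra bundle $\cB$, a left implementing $\cA$-$\cB$-bimodule bundle $\cM$ and a right implementing $\cB$-$\cC$-bimodule bundle $\cN$ such that
\[
P\cong\Gamma(\cM)\otimes_{\Gamma(\cB)}\Gamma(\cN).
\]
\end{theorem}

\begin{proof}
Finitely many homogeneous generators of $P$ give a surjection $\Gamma(\cF_0)\to P$, where $\cF_0=\cA\otimes W_0\otimes\cC$ for a finite-dimensional super vector space $W_0$. Its kernel is finitely generated over $R$, since $P$ is finitely presented. So $P$ is the cokernel of an intertwiner $f:\Gamma(\cF_1)\to\Gamma(\cF_0)$, where $\cF_1=\cA\otimes W_1\otimes\cC$. We regard $f$ as a section of the vector bundle $\mathcal H=\operatorname{Hom}(W_1,\cF_0)_0$, whose fibres are the spaces of intertwiners $(\cF_1)_x\to(\cF_0)_x$.

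Put $\mathcal V=\underline k\oplus\mathcal H$. Let $\cK$ be the bundle of Kronecker algebras $K(\mathcal V_x)$, and let $\cB=\cA\otimes\cK$.

Let $\cN=\cF_0\oplus\cF_1$, where $e_i\in\cK$ acts as the projection to $\cF_i$ and $(\mu,h)\in\mathcal V$ acts as $h:\cF_1\to\cF_0$. The triple $(\cB_x,\cN_x,\cC_x)$ depends only on the pair $(\cA_x,\cC_x)$, and is functorial for isomorphisms of such pairs. So local trivializations of $\cA$ and $\cC$ make $\cN$ a bimodule bundle. For the same reason every automorphism of $\cC_x$ extends to the triple, and $\cN$ is right implementing.

The section $s=(1,f)$ of $\mathcal V$ vanishes nowhere, so it is constant in suitable local trivializations of $\mathcal V$. Hence $\mathcal Q=e_0\cK/ks$ is a $\underline k$-$\cK$-bimodule bundle, and $\cM=\cA\boxtimes\mathcal Q$ is an $\cA$-$\cB$-bimodule bundle. It is left implementing, since $\alpha\in\Aut(\cA_x)$ extends to $(\alpha,\alpha\otimes1,\alpha\otimes1)$.

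Left multiplication by $s$ gives an exact sequence
\[
e_1\Gamma(\cB)\longrightarrow e_0\Gamma(\cB)\longrightarrow\Gamma(\cM)\longrightarrow0 .
\]
Tensoring with $\Gamma(\cN)$ identifies $\Gamma(\cM)\otimes_{\Gamma(\cB)}\Gamma(\cN)$ with the cokernel of $s:e_1\Gamma(\cN)\to e_0\Gamma(\cN)$. This map is $f$, so the cokernel is $P$.
\end{proof}

\begin{example}
Every closed subset $X'\subseteq X$ is the zero set of a smooth function $f$. Apply Theorem~\ref{th:fp} to $\cA=\cC=\underline k$ and $P=R/(f)$. We obtain two bimodule bundles over the constant four-dimensional algebra $K(k^2)$ whose fibrewise tensor product has dimension one on $X'$ and dimension zero elsewhere.
\end{example}

\end{document}
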